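\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theoA}{Theorem}
\renewcommand{\thetheoA}{\Alph{theoA}}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\E}{{\mathbb E}}
\newcommand{\N}{{\mathbb N}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ce}{{\mathcal E}}
\newcommand{\cf}{{\mathcal F}}
\newcommand{\ch}{{\mathcal H}}
\newcommand{\ci}{{\mathcal I}}
\newcommand{\cl}{{\mathcal L}}
\newcommand{\ct}{{\mathcal T}}
\newcommand{\cv}{{\mathcal V}}
\newcommand{\cw}{{\mathcal W}}
\newcommand{\cx}{{\mathcal X}}
\newcommand{\fT}{{\mathfrak T}}
\newcommand{\rZ}{{\mathbf Z}}
\newcommand{\ind}{{\bf 1}}
\newcommand{\e}{{\mathrm e}}

\title[Sampling a stationary branching population]{The genealogical tree of a
sample from a stationary branching population with general mechanism: exact
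simulation and an integral test for the total length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the tree spanned by $n$ individuals of a stationary continuous state
branching population with a general branching mechanism $\psi$. We first
simulate this tree exactly. We then show that its total length, centered by its
conditional mean given the population size, converges almost surely if and only
if $\int^\infty \psi(F(v))\,dv/\psi(v)$ is finite, where
$F(v)=\int_0^v w\,dw/\psi(w)$; otherwise it is not tight. Abraham and Delmas
(2021) obtained the simulation and the convergence for quadratic $\psi$. When
$\psi$ grows like $\lambda^b$, the test holds exactly when $b$ exceeds the golden
ratio, the threshold known for Beta-coalescents, and we identify stable
fluctuations for every $b\in(1,2)$. In the quadratic case the convergence has
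exact rate $\sqrt{\log(n)/n}$, with mixed Gaussian fluctuations. The main tool is
a comparison of the length with a stochastic integral against the population
size.
\end{abstract}

\maketitle

\section{Introduction}

A continuous state branching (CB) process describes the size of a large
population whose members reproduce independently. The L\'evy tree of Le Gall and
Le Jan \cite{lglj} and Duquesne and Le Gall \cite{dlg02,dlg05} records its
genealogy. Both objects are determined by a branching mechanism:
\[
\psi(\lambda)=\alpha\lambda+\beta\lambda^2
+\int_{(0,+\infty)}(\e^{-\lambda r}-1+\lambda r)\,\pi(dr),\qquad \lambda\ge0,
\]
where $\beta\ge 0$ and $\int (r\wedge r^2)\,\pi(dr)<+\infty$. Throughout the
paper we make the assumptions of Chen and Delmas \cite{cd}:
\begin{equation}\label{eq:hyp}
\alpha>0,\qquad \int_1^\infty\frac{dv}{\psi(v)}<+\infty,\qquad
\int_1^\infty r\log(r)\,\pi(dr)<+\infty .
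\end{equation}
The CB process conditioned to survive forever then has a stationary version
$Z=(Z_t,t\in\R)$, whose genealogy is a tree with an infinite spine. Choose
individuals $X_1,X_2,\ldots$ independently and uniformly in the population at
time $0$. Let $T_n$ be the tree spanned by the spine and $X_1,\ldots,X_n$, and let
$\Lambda_n$ be its length, the spine being excluded. Precise definitions are
given in Section \ref{sec:not}.

For $\psi(\lambda)=\beta\lambda^2+2\beta\theta\lambda$, Abraham and Delmas
\cite[Theorems B and C]{ad} simulate $T_n$ exactly and prove that
$\Lambda_n-\E[\Lambda_n|Z_0]$ converges a.s.\ and in $L^2$. The limit is the
compensated length of the whole genealogical tree, constructed by Bi and Delmas
\cite{bd}. These works, and the study of the site frequency spectrum in
\cite{adho}, use that in the quadratic case the depths of the branching points
form a Poisson point measure given $Z_0$. For general $\psi$, the first order
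asymptotics of the number of ancestors are given in \cite{cd}, and its transition
rates by Abraham, Delmas and He \cite{adh}. We treat the simulation and the length
for every $\psi$ satisfying \eqref{eq:hyp}.
\medskip

We begin with the simulation. For $v>0$, $k\ge2$ and $n\ge0$, set:
\begin{equation}\label{eq:rates}
\begin{aligned}
p_k(v)&=\frac{v^{k-1}|\psi^{(k)}(v)|}{k!\,\psi(v)},\\
q_n(v)&=\sum_{k\ge2}(n+k)p_k(v)
=n\Big(\frac{\psi'(v)}{\psi(v)}-\frac1v\Big)+\frac{\psi'(v)-\alpha}{\psi(v)}\cdot
\end{aligned}
\end{equation}
A \emph{run} is the following particle system, indexed by a clock $v\ge0$. It
starts with a spine and no particle. At clock $v$, each particle splits into $k$
particles at rate $p_k(v)$, and the spine emits $k-1$ particles at rate
$kp_k(v)$. Let $Y_v$ be the number of particles and $\fT(v)$ the family tree up to
clock $v$. A branch between the clocks $v_1<v_2$ is given the length
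$\int_{v_1}^{v_2}dw/\psi(w)$.

\begin{theoA}\label{th:sim}
Let $n\ge1$. The number $\eta_n=\inf_{v\ge1}vq_n(v)/n$ is positive. Fix
$\eta\in(0,\eta_n]$.
\begin{itemize}
\item[(i)] \textbf{First run}. Perform a run up to clock $1$. If $Y_1\ge n$,
return the sub-tree of $\fT(1)$ spanned by the spine and $n$ particles chosen
uniformly without replacement.
\item[(ii)] \textbf{Further runs}. Otherwise, perform a new independent run up to
$V=\inf\{v;\,Y_v>n\}$. If $V>1$ and $Y_{V-}=n$, then with probability
$\eta n/(Vq_n(V))$ return $\fT(V-)$, the tree without the birth at $V$. Repeat
this step until a tree is returned.
\end{itemize}
The returned tree has the law of $T_n$. Step (ii) is performed $1/\eta$ times on
average, and each of its runs has at most $n+1$ birth events. If
$\liminf_{v\to\infty}v\psi'(v)/\psi(v)>1$, then $\inf_n\eta_n>0$.
\end{theoA}

A run is a reduced L\'evy tree with immigration, see \cite{dlg02,adh}. We also use
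that a sample of fixed size is a mixture of Poisson samples. This idea is due to
Johnston and Lambert \cite{jl}, see also Lambert \cite{l} for binary trees. Our
contribution here is to turn the mixture into a stopping rule, so that neither
the mixing variable nor a conditioned tree has to be simulated. For quadratic
$\psi$, the procedure of \cite{ad} remains simpler.
\medskip

We now state the main result. Define $F$ and $c$ by:
\[
F(\lambda)=\int_0^\lambda\frac{v\,dv}{\psi(v)},\qquad
\int_{c(s)}^\infty\frac{dv}{\psi(v)}=s,
\]
and set:
\[
R_n=\Lambda_n-Z_0F(n/Z_0).
\]
Let $L_\varepsilon$ be the length, below the level $-\varepsilon$ and off the
spine, of the genealogical tree of the whole population at time $0$.

\begin{theoA}\label{th:main}
The variables $\E[\Lambda_n|Z_0]$ are a.s.\ finite, and the following statements
are equivalent.
\begin{itemize}
\item[(i)] The branching mechanism satisfies:
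\begin{equation}\label{eq:test}
\int_1^\infty\frac{\psi(F(v))}{\psi(v)}\,dv<+\infty .
\end{equation}
\item[(ii)] The sequence $(\Lambda_n-\E[\Lambda_n|Z_0],n\ge1)$ converges a.s.\ to
a finite limit.
\item[(iii)] The sequence $(R_n,n\ge 1)$ converges a.s.\ to a finite limit $\cl$.
\item[(iv)] At least one of these two sequences is tight.
\end{itemize}
When they hold, the two limits differ by a function of $Z_0$, and a.s.:
\begin{equation}\label{eq:same}
\cl=\lim_{\varepsilon\downarrow0}
\Big(L_\varepsilon-Z_0\int_\varepsilon^\infty c(s)\,ds\Big).
\end{equation}
If $\E[Z_0^2]<+\infty$, and $\psi(\lambda)\ge\lambda^p$ for some $p>5/3$ and all
large $\lambda$, then \eqref{eq:test} holds and both sequences converge in $L^2$.
\end{theoA}

The last assertion covers the quadratic case, and thus the convergence proved in
\cite{ad}. Condition \eqref{eq:test} holds as soon as $\beta>0$, and it does not
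require $\E[Z_0]<+\infty$. If $\psi(\lambda)\sim\gamma\lambda^b$ at infinity with
$b\in(1,2)$, the integrand is of order $v^{b-b^2}$, so that \eqref{eq:test} reads:
\[
b>b_*=\frac{1+\sqrt5}{2}\cdot
\]
The test also decides the boundary cases. For instance, if
$\psi(\lambda)\sim\lambda^{b_*}\log(\lambda)^p$, it holds if and only if
$p>1/b_*$.
\medskip

Our last result gives the rate of divergence or of convergence.

\begin{theoA}\label{th:fluct}
Assume that $\psi(\lambda)\sim\gamma\lambda^b$ at infinity, with $\gamma>0$ and
$b\in(1,2)$. Let $\varsigma$ be independent of $Z_0$ with
$\E[\e^{-q\varsigma}]=\e^{q^b}$ for $q\ge0$. Set:
\[
\kappa=1+\frac1b-b,\qquad \rho=\frac{2-b}{b-1},\qquad
\cv=\frac{Z_0^{b-1}}{\gamma(2-b)}\,\varsigma .
\]
The following convergences hold in distribution, jointly with $Z_0$.
\begin{itemize}
\item[(i)] If $b<b_*$, then $n^{-\kappa}R_n\to-(b\kappa)^{-1/b}\,\cv$.
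\item[(ii)] If $b=b_*$, then $\log(n)^{-1/b}R_n\to-\cv$.
\item[(iii)] If $b>b_*$, then $\kappa<0$ and $n^{-\kappa}(R_n-\cl)\to J^{1/b}\,\cv$,
where:
\[
J=\frac1{b-1}\int_0^\infty\big(x^{-\rho}-(1+x)^{-\rho}\big)^b\,dx .
\]
\end{itemize}
If instead $\psi(\lambda)=\beta\lambda^2+2\beta\theta\lambda$, then, in the same
sense and with $G$ a standard Gaussian variable independent of $Z_0$:
\begin{equation}\label{eq:clt}
\sqrt{\frac{n}{\log(n)}}\,(R_n-\cl)\to\frac{Z_0}{\beta}\,G .
\end{equation}
\end{theoA}

In the quadratic case, the error in \eqref{eq:same} is of order
$\sqrt\varepsilon$ by \cite{bd}. A sample of size $n$ corresponds to $\varepsilon$
of order $1/n$, so \eqref{eq:clt} shows that the two approximations of $\cl$ have
different speeds.

These results should be compared with those for constant size populations. The
compensated length of the Kingman coalescent is studied by Pfaffelhuber,
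Wakolbinger and Weisshaupt \cite{pww}, and the scale $\sqrt{\log(n)/n}$ appears
for its external length in Janson and Kersting \cite{jk}. For Beta-coalescents,
the golden ratio appears in Delmas, Dhersin and Siri-J\'egousse \cite{dds}.
Kersting \cite{k} proved the analogues of (i) and (ii) of Theorem \ref{th:fluct},
as well as the convergence in distribution of the centered length for $b>b_*$.
Diehl and Kersting \cite{dk} give laws of large numbers for general
$\Lambda$-coalescents. We know of no analogue of the criterion \eqref{eq:test},
which assumes no regular variation. Describing fluctuations of a genealogy by
integrals against a stable process is an idea found in \cite{ksw,lt}, see also
\cite{lm} for an approach through CB processes.
\medskip

Section \ref{sec:not} recalls the model, and Section \ref{sec:poisson} describes
the ancestors of a Poisson sample. Theorems \ref{th:sim}, \ref{th:main} and
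\ref{th:fluct} are then proved in Sections \ref{sec:sim}, \ref{sec:length} and
\ref{sec:fluct}.

\section{Notations}\label{sec:not}

The letter $C$ denotes a finite positive constant which may change from line to
line. We write $\xi_n=O_\P(a_n)$ if $(\xi_n/a_n)$ is tight, and $\xi_n=o_\P(a_n)$
if it converges to $0$ in probability.

\subsection{The branching mechanism}

Set $\psi_0(\lambda)=\psi(\lambda)-\alpha\lambda$, $\phi=\psi_0'$ and
$h=\phi/\psi$. The function $\psi_0(x)/x$ increases from $0$ to $+\infty$, the
function $\psi_0(x)/x^2$ is non-increasing, and $\phi$ is concave. For
$\lambda\in(0,+\infty]$, define $u(\lambda,s)$ by
$\int_{u(\lambda,s)}^\lambda dv/\psi(v)=s$, and set $u(0,s)=0$. Thus
$c=u(\infty,\cdot)$. The function $u(\cdot,s)$ is concave and, with
$\varepsilon_\lambda=c^{-1}(\lambda)$:
\[
u(\lambda,s)=c(s+\varepsilon_\lambda),\qquad
\partial_\lambda u(\lambda,s)=\psi(u(\lambda,s))/\psi(\lambda).
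\]
The change of variable $v=u(\lambda,s)$ gives
$F(\lambda)=\int_0^\infty u(\lambda,s)\,ds$. We also set:
\begin{gather*}
S(\lambda)=\int_0^\infty\sqrt{u(\lambda,s)}\,ds
=\int_0^\lambda\frac{\sqrt v\,dv}{\psi(v)},\\
f(s)=F(c(s))=\int_s^\infty c(t)\,dt,\qquad
f_\lambda(s)=F(u(\lambda,s))=f(s+\varepsilon_\lambda).
\end{gather*}
The functions $F$ and $S$ are concave and increasing, $f(0+)=F(\infty)=+\infty$,
and:
\begin{equation}\label{eq:FS}
\lambda^2/\psi(\lambda)\le F(\lambda)\le\sqrt\lambda\,S(\lambda).
\end{equation}
Since $\psi_0\sim\psi$ at infinity, Condition \eqref{eq:test} is equivalent to:
\begin{equation}\label{eq:test2}
\int_0^1\psi_0(f(s))\,ds<+\infty .
\end{equation}
We shall also use that a concave non-decreasing function $m$ on $\R_+$ with
$m(0)=0$ satisfies:
\begin{equation}\label{eq:conc}
|m(x)-m(y)|\le m(y)\,|x/y-1|,\qquad x\ge0,\ y>0 .
\end{equation}

\subsection{The stationary L\'evy tree}

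The facts recalled here are taken from \cite{dlg02,dlg05,cd}. Let $\N$ be the
excursion measure of the L\'evy tree with mechanism $\psi$, and $\ell^s$ its local
time measure at height $s>0$. We have
$\N[1-\e^{-\lambda\ell^s(1)}]=u(\lambda,s)$. The event that the tree reaches the
height $s$ coincides a.e.\ with $\{\ell^s\neq0\}$ and has measure $c(s)$. Let
$\P_r$ be the law of the tree obtained by gluing at their roots the atoms of a
Poisson point measure with intensity $r\N$.

The tree $\ct$ is made of a spine $\R$, on which trees $\tau_i$ are grafted at
levels $t_i$, the $(t_i,\tau_i)$ being the atoms of a Poisson point measure with
intensity:
\[
dt\,\Big(2\beta\,\N[d\tau]+\int_{(0,+\infty)} r\,\pi(dr)\,\P_r(d\tau)\Big).
\]
The population at time $t$ is the measure
$\rZ_t=\sum_{t_i<t}\ell^{t-t_i}(\tau_i)$, with total mass $Z_t$. A.s., $\rZ_0$ is
diffuse and $Z_0\in(0,+\infty)$. Let $\cf_t$ be the $\sigma$-field generated by
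$\ct$ below the level $t$. The \emph{branching property} states that, given
$\cf_t$, the sub-trees above $t$ rooted off the spine form, with their roots, a
Poisson point measure with intensity $\rZ_t(dx)\N[d\tau]$. They are independent of
the trees grafted on the spine after $t$.

Given $\ct$, the individuals $(X_k,k\ge1)$ are independent with law $\rZ_0/Z_0$.
The tree $T_n$ is the union of the half-spine $(-\infty,0]$ and of the ancestral
lines of $X_1,\ldots,X_n$. It is viewed as an unordered and unlabeled tree with a
distinguished spine. For $s>0$, let $M_s$ be the number of points of level $-s$,
off the spine, whose descendants have a positive $\rZ_0$-mass. Then
$L_\varepsilon=\int_\varepsilon^\infty M_s\,ds$.

\subsection{The population size}\label{sec:Z}

The process $Z$ is a c\`adl\`ag stationary CB process with immigration mechanism
$\phi$, and a.s.\ $Z_{0-}=Z_0$. By \cite[Section 3]{cd}, the function $h$ is
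integrable at $0$, the variable $Z_0$ is infinitely divisible, and:
\begin{equation}\label{eq:trans}
\Phi(\mu):=\E[\e^{-\mu Z_0}]=\e^{-\int_0^\mu h(v)dv},\qquad
\E[\e^{-\mu Z_0}|\cf_{-s}]=\frac{\Phi(\mu)}{\Phi(u(\mu,s))}\,\e^{-u(\mu,s)Z_{-s}}.
\end{equation}
Multiplying by $Z_{-s}$ and using stationarity, we get for $\mu>0$ and $s\ge0$:
\begin{equation}\label{eq:mixed}
\E[Z_{-s}\e^{-\mu Z_0}]=\Phi(\mu)\,h(u(\mu,s)).
\end{equation}
As $Z_0$ need not be integrable, we work with the norm:
\[
\|\xi\|=\E[\e^{-Z_0}|\xi|].
\]
If $\|\xi\|<+\infty$, then $\E[|\xi|\,|Z_0]$ is a.s.\ finite and
$\|\E[\xi|Z_0]\|\le\|\xi\|$.

For statements which involve only the path of $Z$, we may realize $Z$ as the
solution of its stochastic equation \cite{fl}, in some filtration $(\ch_t)$:
\begin{equation}\label{eq:sde}
Z_t=Z_{-1}-\alpha\int_{-1}^tZ_s\,ds+W_t+I_t,\qquad t\in[-1,0].
\end{equation}
Here $I$ is a subordinator with Laplace exponent $\phi$ and $W$ is a local
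martingale. The continuous part of $W$ has bracket $2\beta\int Z_t\,dt$, and its
jumps have compensator $Z_{t-}\,dt\,\pi(dr)$.

Let $g\ge0$ be a measurable function on $(0,1]$ with
$\int_0^1\psi_0(g)<+\infty$. Then $\int_0^1g$ and
$\int_0^1\phi(g)\le\phi(\int_0^1g)$ are finite. Furthermore $\psi_0(x)$ is
comparable to $\beta x^2+\int(xr)\wedge(xr)^2\,\pi(dr)$. So the following
integrals are well defined:
\[
\cx(g)=\int_{-1}^0g(|t|)\,dZ_t,\qquad \cw(g)=\int_{-1}^0g(|t|)\,dW_t .
\]
By It\^o's formula, the following process is a positive local martingale on
$[-1,0]$:
\[
\ce_t(g)=\exp\Big(-\int_{-1}^tg(|s|)\,dW_s-\int_{-1}^tZ_s\,\psi_0(g(|s|))\,ds\Big).
\]
To localize, we set $\sigma_K=\inf\{t\ge-1;\,Z_t>K\}\wedge0$ and
$A_K=\{\sigma_K=0\}$. Notice that $A_K\in\ch_{0-}$ and
$\lim_{K\to\infty}\P(A_K)=1$.

\section{Ancestors of a Poisson sample}\label{sec:poisson}

Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a rate one Poisson process on
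$\R_+$, independent of $\ct$ and $(X_k,k\ge1)$. Set:
\[
\lambda_n=\Gamma_n/Z_0,\qquad N(\lambda)=\mathrm{Card}\{n;\,\lambda_n\le\lambda\},
\qquad\Lambda(\lambda)=\Lambda_{N(\lambda)},
\]
with $\Lambda_0=0$. Given $\ct$, the measure $\sum_n\delta_{(\lambda_n,X_n)}$ is
Poisson with intensity $d\lambda\,\rZ_0(dx)$. Let $M_s(\lambda)$ be the number of
ancestors of $X_1,\ldots,X_{N(\lambda)}$ at level $-s$, off the spine, and set
$M_s(\infty)=M_s$. We have:
\[
\Lambda_n=\Lambda(\lambda_n)\quad\text{and}\quad
\Lambda(\lambda)=\int_0^\infty M_s(\lambda)\,ds .
\]
The next two lemmas are forms of the known compatibility between Poisson sampling
and branching, see \cite{fmm,jl}. It is important for us that the first one deals
with all the intensities at once.

\begin{lem}\label{lem:poisson}
Let $s>0$. Given $\cf_{-s}$, the process $(M_s(\lambda),\lambda\in[0,+\infty])$ is
a Poisson process with mean function $\lambda\mapsto Z_{-s}u(\lambda,s)$.
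\end{lem}

\begin{proof}
By the branching property, the positive $\rZ_0$-masses of the sub-trees above $-s$
form a Poisson point measure with intensity $Z_{-s}\N[\ell^s(1)\in dx]$. Given
$\ct$, the values of $\lambda$ at which these sub-trees are first sampled are
independent exponential variables, whose parameters are the masses. By the marking
theorem, these values form a Poisson point measure, and the mean number of them in
$[0,\lambda]$ is $Z_{-s}\N[1-\e^{-\lambda\ell^s(1)}]$.
\end{proof}

\begin{lem}\label{lem:run}
For $\lambda>0$, the pair $(T_{N(\lambda)},N(\lambda))$ is distributed as
$(\fT(\lambda),Y_\lambda)$.
\end{lem}

\begin{proof}
Let $\varepsilon=\varepsilon_\lambda$. Given $\cf_0$, the points of level $0$ off
the spine with descendants at level $\varepsilon$ form a Poisson point measure
with intensity $c(\varepsilon)\rZ_0=\lambda\rZ_0$. So $T_{N(\lambda)}$ is
distributed as the part below $0$ of the tree of the ancestors of the level
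$\varepsilon$. Give to the level $t\le0$ the clock
$v=c(\varepsilon-t)\in(0,\lambda]$, so that $dv=\psi(v)\,dt$. The L\'evy trees
grafted on the spine which reach the level $\varepsilon$ arrive in groups of size
$j\ge1$ at the following rate per unit of level:
\[
2\beta v\ind_{\{j=1\}}+\int r\,\pi(dr)\,\e^{-rv}\frac{(rv)^j}{j!}
=(j+1)\,p_{j+1}(v)\,\psi(v).
\]
They are independent L\'evy trees conditioned to reach this level. Theorem 2.7.1
of \cite{dlg02}, written in terms of rates, states that in such a tree the
ancestors of this level evolve independently, each one splitting into $k\ge 2$ at
rate $v^{k-1}|\psi^{(k)}(v)|/k!=p_k(v)\psi(v)$ per unit of level. Dividing by
$\psi(v)$ gives the rates of a run.
\end{proof}

\section{Simulation of the tree of the sample}\label{sec:sim}

\begin{proof}[Proof of Theorem \ref{th:sim}]
The second expression of $q_n$ in \eqref{eq:rates} comes from the Taylor series of
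$\psi$ and $\psi'$ at $v$, evaluated at $0$. We have $v\phi(v)\ge\psi_0(v)$ by
convexity, and $\psi_0/\psi$ is increasing. Therefore:
\[
\eta_n\ge\inf_{v\ge1}\Big(\frac{v\psi'(v)}{\psi(v)}-1\Big)
+\frac{\psi_0(1)}{n\psi(1)}\cdot
\]
The function in brackets is continuous and positive, which gives the two claims on
$\eta_n$. By Lemma \ref{lem:run}, $Y_v$ is finite and tends to infinity with $v$,
so $V$ is finite. Each birth event increases $Y$, so at most $n+1$ of them occur
up to $V$.

Let $H$ be a bounded measurable function of a tree. We have
$\{N(1)\ge n\}=\{\lambda_n\le1\}$. By Lemma \ref{lem:run} and the exchangeability
of $(X_k,k\geq 1)$:
\begin{equation}\label{eq:step1}
\E[H(\text{output});\text{ step (i) returns a tree}]=\E[H(T_n);\lambda_n\le1].
\end{equation}
Given $(T_n,Z_0)$, the variable $\lambda_n$ has the following density at $v$, which
is the Poissonization identity of \cite{jl}:
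\[
Z_0\frac{(vZ_0)^{n-1}}{(n-1)!}\,\e^{-vZ_0}=\frac nv\,\P(N(v)=n\,|\,T_n,Z_0).
\]
A run leaves the state $n$ at rate $q_n(v)$, and does so at most once. By the
compensation formula and Lemma \ref{lem:run}, one run of step (ii) thus satisfies:
\begin{align*}
\E[H(\fT(V-));\text{ a tree is returned}]
&=\int_1^\infty\E[H(\fT(v));Y_v=n]\,q_n(v)\,\frac{\eta n}{vq_n(v)}\,dv\\
&=\eta\int_1^\infty\frac nv\,\E[H(T_n);N(v)=n]\,dv\\
&=\eta\,\E[H(T_n);\lambda_n>1].
\end{align*}
Set $a=\P(\lambda_n>1)>0$. Step (ii) is reached with probability $a$. It is then
performed a geometric number of times with mean $1/(\eta a)$, and its output has
the law of $T_n$ given $\{\lambda_n>1\}$. With \eqref{eq:step1}, this ends the
proof.
\end{proof}

\begin{rem}
With $m$ particles at clock $v$, no birth occurs before the clock $w$ with
probability $(w\psi(v)/v\psi(w))^m\,\Phi(w)/\Phi(v)$, so a run can be simulated by
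inversion. Let $\psi(\lambda)=\alpha\lambda+\gamma\lambda^b$ with $b\in(1,2]$. In
the time $t=(b-1)^{-1}\log(1+\gamma v^{b-1}/\alpha)$, the rates $p_k$ become the
constants $|\binom bk|$, as observed in \cite{adh}. In this case one can take
$\eta=(b-1)\gamma/(\alpha+\gamma)$ for every $n$.
\end{rem}

\section{Renormalized total length: the integral test}\label{sec:length}

This section contains the proof of Theorem \ref{th:main}. Its starting point is
the decomposition:
\begin{equation}\label{eq:dec}
\Lambda(\lambda)-Z_0F(\lambda)=U(\lambda)+Q(\lambda)-D(\lambda),
\end{equation}
where:
\begin{gather*}
U(\lambda)=\int_1^\infty\big(M_s(\lambda)-Z_0u(\lambda,s)\big)\,ds,\qquad
Q(\lambda)=\int_0^1\big(M_s(\lambda)-Z_{-s}u(\lambda,s)\big)\,ds,\\
D(\lambda)=\int_0^1(Z_0-Z_{-s})\,u(\lambda,s)\,ds .
\end{gather*}
These terms account for the remote past, the Poisson noise and the recent
variations of the population size. The last one is responsible for the test
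\eqref{eq:test}. An integration by parts gives:
\begin{equation}\label{eq:ipp}
D(\lambda)=\cx(f_\lambda)-f_\lambda(1)(Z_0-Z_{-1}).
\end{equation}
Setting $B_n=Z_0\big(F(\lambda_n)-F(n/Z_0)\big)$, we get from \eqref{eq:dec}:
\begin{equation}\label{eq:decn}
R_n=U(\lambda_n)+Q(\lambda_n)-D(\lambda_n)+B_n .
\end{equation}

\subsection{Preliminary results}

\begin{lem}\label{lem:UQ}
\begin{itemize}
\item[(i)] We have $\|L_1\|<+\infty$ and $\|\sup_\lambda|U(\lambda)|\,\|<+\infty$.
A.s., $U(\infty)-U(\lambda)=O(\varepsilon_\lambda)$ as $\lambda\to\infty$.
\item[(ii)] For $0\le x<y\le+\infty$, we have:
\begin{equation}\label{eq:Q}
\Big\|\sup_{x\le\lambda<y}|Q(\lambda)-Q(x)|\,\Big\|
\le C\int_0^1\sqrt{u(y,s)-u(x,s)}\,ds\le CS(y).
\end{equation}
If $S(\infty)<+\infty$, then a.s.\ the integral $Q(\infty)$ is absolutely
convergent and is the limit of $Q(\lambda)$.
\end{itemize}
\end{lem}

Since $\Lambda_n\le n+L_1$, it follows that $\E[\Lambda_n|Z_0]$ is a.s.\ finite.

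\begin{proof}
Given $\cf_{-s}$, the variable $Z_0$ is the sum of the $M_s$ atoms of a Poisson
point measure with total intensity $Z_{-s}c(s)$ and of an independent term. The
Mecke formula gives
$\E[M_s\e^{-Z_0}|\cf_{-s}]\le c(s)Z_{-s}\E[\e^{-Z_0}|\cf_{-s}]$. By
\eqref{eq:mixed}, we get $\|M_s\|\le c(s)h(u(1,s))$. For $s\ge1$, the concavity of
$u(\cdot,s-1)$ gives $c(s)\le u(1,s)\,c(1)/u(1,1)$. Thus:
\[
\|L_1\|\le C\int_0^1\frac{vh(v)}{\psi(v)}\,dv\le\frac C\alpha\int_0^1h(v)\,dv<+\infty .
\]
We have $|U(\lambda)|\le L_1+Z_0f(1)$. For $\lambda$ large, each of the $M_1$
ancestors at level $-1$ has a sampled descendant. Then $M_s(\lambda)=M_s$ for all
$s\ge1$, and $U(\lambda)-U(\infty)=Z_0(f(1)-f(1+\varepsilon_\lambda))$. This proves
(i).

Set $\bar M_s(\lambda)=M_s(\lambda)-Z_{-s}u(\lambda,s)$ and
$\xi_s=\sup_{x\le\lambda\le y}|\bar M_s(\lambda)-\bar M_s(x)|$. Lemma
\ref{lem:poisson} and Doob's inequality give
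$\E[\xi_s^2|\cf_{-s}]\le4Z_{-s}(u(y,s)-u(x,s))$. For $s\le1$, we have
$\E[\e^{-2Z_0}|\cf_{-s}]\le\e^{-u(2,1)Z_{-s}}$ by \eqref{eq:trans}. As
$z\e^{-u(2,1)z}$ is bounded, the conditional Cauchy--Schwarz inequality yields
$\|\xi_s\|\le C\sqrt{u(y,s)-u(x,s)}$. Integrating in $s$ gives \eqref{eq:Q}. For
the last claim, take $x=0$ and $y=+\infty$, and use dominated convergence.
\end{proof}

The next lemma will allow us to compare the two centerings. We choose a jointly
measurable version of $d_s=\E[Z_0-Z_{-s}|Z_0]$.

\begin{lem}\label{lem:drift}
We have $\|d_s\|\le Cs$ for $s\in[0,1]$.
\end{lem}

\begin{proof}
From $\Phi'=-h\Phi$, we get $(\Phi\psi)'=\alpha\Phi$. Hence
$(\log(\Phi\psi))'=\alpha/\psi$, and $\Phi\psi$ is bounded thanks to
\eqref{eq:hyp}. We also get:
\[
\Phi(\mu)\psi(\mu)=\alpha\int_0^\mu\Phi(v)\,dv
=\alpha\,\E\Big[\frac{1-\e^{-\mu Z_0}}{Z_0}\Big].
\]
So $\E[1/Z_0]$ is finite, and $\Phi\psi$ is the Laplace transform of a finite
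signed measure on $\R_+$. As $Z_0$ is infinitely divisible, the function $-h'$ is
completely monotone. By convolution, $\Phi\psi h'$ is the Laplace transform of a
signed Radon measure $\nu$ on $\R_+$ such that $\int\e^{-\mu z}|\nu|(dz)<+\infty$
for all $\mu>0$.

Let $(P_t)$ be the transition kernels of $Z$. By \eqref{eq:mixed} and
\eqref{eq:trans}, we have for $\mu>0$:
\[
\E[d_s\e^{-\mu Z_0}]=\Phi(\mu)\int_0^s(\psi h')(u(\mu,t))\,dt
=\int_0^sdt\int\nu(dz)\int P_t(z,dy)\,\e^{-\mu y}.
\]
Laplace transforms being injective, the finite signed measures
$\E[\e^{-Z_0}d_s;Z_0\in dy]$ and $\e^{-y}\int_0^s\nu P_t(dy)\,dt$ are equal. Taking
total variations gives:
\[
\|d_s\|\le\int_0^sdt\int|\nu|(dz)\,\e^{-u(1,t)z}
\le s\int|\nu|(dz)\,\e^{-u(1,1)z}.\qedhere
\]
\end{proof}

We now show that the Poisson noise never affects the criterion. Under
\eqref{eq:test} it is bounded. Otherwise it is negligible along a sub-sequence
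compared with the scale $r(\lambda)>0$ defined by:
\[
\int_0^1\psi_0\big(f_\lambda(s)/r(\lambda)\big)\,ds=1 .
\]
Notice that $r$ is non-decreasing.

\begin{lem}\label{lem:boot}
\begin{itemize}
\item[(i)] If \eqref{eq:test} holds, then $\lambda^{8/5}\le C\psi(\lambda)$ for
all $\lambda\ge0$. In particular $S(\infty)<+\infty$ and $c(s)\le Cs^{-5/3}$.
\item[(ii)] If \eqref{eq:test} fails, then $\lim_{\lambda\to\infty}r(\lambda)=+\infty$
and $\liminf_{\lambda\to\infty}S(\lambda)/r(\lambda)=0$.
\end{itemize}
\end{lem}

\begin{proof}
Let $a>0$ and $\lambda\ge2c(1)$. On $[\lambda/2,\lambda]$, we have
$F\ge F(\lambda)/2$. So \eqref{eq:FS} gives:
\[
\int_0^1\psi_0(f_\lambda(s)/a)\,ds
=\int_{u(\lambda,1)}^\lambda\frac{\psi_0(F(v)/a)}{\psi(v)}\,dv
\ge\frac{\lambda}{2\psi(\lambda)}\,\psi_0\Big(\frac{\lambda^2}{2a\psi(\lambda)}\Big).
\]
Suppose that the left-hand side is bounded for some choice $a=a(\lambda)$. Suppose
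also that $x^p=O(\psi(x))$ at infinity for some $p\geq 1$, so that
$x^p\le C(1+\psi_0(x))$ for all $x\ge0$. As $\psi(\lambda)/\lambda\ge\alpha$, we
get $(\lambda^2/a\psi(\lambda))^p\le C\psi(\lambda)/\lambda$, that is, for large
$\lambda$:
\begin{equation}\label{eq:boot}
\lambda^{1+2p}\le C\,a(\lambda)^p\,\psi(\lambda)^{1+p}.
\end{equation}

Under \eqref{eq:test}, we can take $a=1$ by \eqref{eq:test2}. Then
\eqref{eq:boot} with $p=1$ shows that $p=3/2$ is admissible, and \eqref{eq:boot}
with $p=3/2$ gives the exponent $8/5$ for large $\lambda$. For the other values of
$\lambda$, use $\psi(\lambda)\ge\alpha\lambda$. This proves (i).

Assume that \eqref{eq:test} fails. We have $\psi_0(x/a)\ge\psi_0(x)/a^2$ for
$a\ge1$, and $f_\lambda$ increases to $f$. So $r(\lambda)$ tends to infinity.
Suppose that $r\le CS$ near infinity, and take $a=r$. Then \eqref{eq:boot} with
$p=1$ gives:
\[
\lambda S'(\lambda)=\lambda^{3/2}/\psi(\lambda)\le C\sqrt{S(\lambda)} .
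\]
Hence $S(\lambda)=O(\log^2(\lambda))$, and $p=4/3$ is admissible. With this value,
\eqref{eq:boot} gives $\lambda^{11/7}\le C\log(\lambda)^{8/7}\psi(\lambda)$. Since
$11/7>3/2$, the function $S$ is bounded, and so is $r$. This is a contradiction.
\end{proof}

\subsection{Two lemmas on stochastic integrals}

\begin{lem}\label{lem:D}
Assume \eqref{eq:test}, and set $D(\infty)=\cx(f)-f(1)(Z_0-Z_{-1})$. Then a.s.:
\[
\lim_{\lambda\to\infty}D(\lambda)
=\lim_{\delta\downarrow0}\int_\delta^1(Z_0-Z_{-s})\,c(s)\,ds=D(\infty).
\]
\end{lem}

\begin{proof}
By \eqref{eq:test2}, the process $\Upsilon_t=\int_{-1}^tf(|s|)\,dZ_s$ is well
defined and c\`adl\`ag on $[-1,0]$, and a.s.\ $\Upsilon_{0-}=\cx(f)$. As in
\eqref{eq:ipp}, both quantities under the limits can be written
$\cx(g)-g(1)(Z_0-Z_{-1})$, with $g=f_\lambda$ and $g=f(\delta\vee\cdot)$
respectively. They are continuous in $\lambda$ and $\delta$, so we may restrict
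these parameters to rational values.

The function $\log(f)$ is convex, because $(\log f)'=-c/F(c)$, $c$ is decreasing
and $x/F(x)$ is increasing. So in both cases $w=g/f$ is continuous and
non-decreasing on $[0,1]$, with $w(0)=0$ and $w\le1$. Integrating by parts, we
obtain:
\[
\cx(g)=\int_{-1}^0w(|t|)\,d\Upsilon_t=\int_0^1\Upsilon_{-s}\,dw(s).
\]
In the limit, $w(s)$ tends to $1$ for every $s>0$. As the path of $\Upsilon$ is
bounded, $\cx(g)$ converges to $\Upsilon_{0-}$.
\end{proof}

\begin{lem}\label{lem:X}
Let $(g_k,k\ge1)$ be non-negative measurable functions on $(0,1]$ which converge
to $0$ uniformly on $[\delta,1]$ for every $\delta>0$.
\begin{itemize}
\item[(i)] If $\int_0^1\psi_0(g_k)=1$ for all $k$, then $\int_0^1g_k\to0$, but
$\cx(g_k)$ does not converge to $0$ in probability.
\item[(ii)] If $\psi(\lambda)\sim\gamma\lambda^b$ with $b\in(1,2)$, and
$\gamma\int_0^1g_k^b\to a\in(0,+\infty)$, then for every bounded continuous
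function $\chi$ and every Borel set $B$:
\[
\E[\chi(\cx(g_k));Z_0\in B]\to\E[\chi((aZ_0)^{1/b}\varsigma);Z_0\in B].
\]
\end{itemize}
\end{lem}

\begin{proof}
We first only assume that $\int_0^1\psi_0(g_k)$ has a finite limit $l$. Since
$\psi_0(x)/x\to+\infty$, the functions $g_k$ are uniformly integrable, and thus
$\int_0^1g_k\to0$. By Jensen's inequality,
$\E[\exp(-\int g_k(|t|)\,dI_t)]=\exp(-\int_0^1\phi(g_k))$ tends to $1$. In view of
\eqref{eq:sde}, we get:
\begin{equation}\label{eq:XW}
\cx(g_k)-\cw(g_k)=o_\P(1).
\end{equation}

Fix $K$, and write $\sigma=\sigma_K$ and $\ce^k=\ce(g_k)$. As
$\psi_0(2x)\le4\psi_0(x)$, we have for $t\le\sigma$:
\[
(\ce^k_t)^2\le\ce_t(2g_k)\exp\Big(2K\int_{|t|}^1\psi_0(g_k(s))\,ds\Big).
\]
The process $\ce(2g_k)$ is a supermartingale. So $\ce^k$ stopped at $\sigma$ is a
martingale with mean $1$, bounded in $L^2$ uniformly in $k$, and
$\ce^k_{(-\delta)\wedge\sigma}\to1$ in $L^2$ for every $\delta\in(0,1)$. Hence
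$\E[H\ce^k_\sigma]\to\E[H]$ for $H\in L^2(\ch_{-\delta})$, and by density for
$H\in L^2(\ch_{0-})$. On $A_K$, we have:
\[
\e^{-\cw(g_k)}=\ce^k_\sigma\,\exp\Big(\int_0^1Z_{-s}\,\psi_0(g_k(s))\,ds\Big).
\]
The measures $\psi_0(g_k(s))\,ds$ converge weakly to $l\delta_0$, so on $A_K$ the
last factor converges boundedly to $\e^{lZ_0}$. We deduce that
$\ind_{A_K}\e^{-\cw(g_k)}$ is bounded in $L^2$ and that:
\begin{equation}\label{eq:lap}
\E[\e^{-\cw(g_k)};A_K,Z_0\in B]\to\E[\e^{lZ_0};A_K,Z_0\in B].
\end{equation}

In case (i), we have $l=1$. If $\cx(g_k)=o_\P(1)$, then \eqref{eq:XW},
\eqref{eq:lap} and uniform integrability give $\P(A_K)=\E[\e^{Z_0};A_K]$. This is
false for $K$ large.

In case (ii), for every $\delta>0$ there exists $C_\delta$ such that
$|\psi_0(x)-\gamma x^b|\le\delta x^b+C_\delta(x\wedge1)$ on $\R_+$. Since
$\int_0^1g_k\wedge1\to0$, we get $\int_0^1\psi_0(qg_k)\to aq^b$ for all $q\ge0$.
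Apply \eqref{eq:lap} to $qg_k$. Conditionally on $A_K\cap\{Z_0\in B\}$, the Laplace
transform of $\cw(g_k)$ converges on $\R_+$ to that of $(aZ_0)^{1/b}\varsigma$.
After a tilting by $\e^{-x}$, the transforms converge in a neighborhood of $0$, so
the tilted laws converge weakly. The original laws then converge vaguely to a
probability measure, and thus weakly. Let $K$ go to infinity and use
\eqref{eq:XW}.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

Each of (ii) and (iii) clearly implies (iv).

\subsubsection{Proof that \textup{(i)} implies \textup{(iii)} and \eqref{eq:same}}
By Lemma \ref{lem:boot} (i), we have $|F(x)-F(y)|\le C|x^{2/5}-y^{2/5}|$. Using
\eqref{eq:conc}, we get:
\begin{equation}\label{eq:B}
|B_n|\le CZ_0^{3/5}\,n^{-3/5}|\Gamma_n-n| .
\end{equation}
Doob's inequality on dyadic blocks shows that $n^{-3/5}|\Gamma_n-n|$ converges
a.s.\ to $0$ and that its supremum is in $L^2$. As $\lambda_n\to+\infty$ and
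$S(\infty)<+\infty$, we deduce from \eqref{eq:decn} and Lemmas \ref{lem:UQ} and
\ref{lem:D} that $R_n$ converges a.s.\ to:
\begin{equation}\label{eq:L}
\cl=U(\infty)+Q(\infty)-D(\infty).
\end{equation}
The same lemmas give \eqref{eq:same}, since for $\varepsilon<1$:
\[
L_\varepsilon-Z_0f(\varepsilon)=U(\infty)+\int_\varepsilon^1(M_s-Z_{-s}c(s))\,ds
-\int_\varepsilon^1(Z_0-Z_{-s})\,c(s)\,ds .
\]

\subsubsection{Proof that \textup{(i)} implies \textup{(ii)}}
We have $\Lambda_n-\E[\Lambda_n|Z_0]=R_n-\E[R_n|Z_0]$, so it remains to prove that
$\E[R_n|Z_0]$ converges a.s. The sequence $U(\lambda_n)+Q(\lambda_n)+B_n$ converges
a.s., and its supremum in absolute value has a finite norm by Lemma \ref{lem:UQ}
and \eqref{eq:B}. So its conditional expectation converges a.s. As $\Gamma_n$ is
independent of $Z$, we have:
\[
\E[D(\lambda_n)|Z_0]=\int_0^1d_s\,\E[u(\lambda_n,s)|Z_0]\,ds .
\]
(Fubini's theorem applies by \eqref{eq:mixed} and $u(\lambda_n,s)\le\lambda_n$.)
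The factor $\E[u(\lambda_n,s)|Z_0]$ increases to $c(s)$. By Lemmas \ref{lem:drift}
and \ref{lem:boot} (i), the norm of $\int_0^1|d_s|c(s)\,ds$ is at most
$C\int_0^1s^{-2/3}ds$. We conclude by dominated convergence.

\subsubsection{Proof that \textup{(iv)} implies \textup{(i)}}
Let $m$ be either the function $x\mapsto Z_0F(x/Z_0)$ or the linear interpolation
of $n\mapsto\E[\Lambda_n|Z_0]$. In both cases $m$ is determined by $Z_0$, concave
and non-decreasing, with $m(0)=0$. Indeed, $\E[\Lambda_n|\ct]$ is the integral of
$1-(1-\varpi_y)^n$ against the length measure off the spine, where $\varpi_y$ is
the fraction of $\rZ_0$ which descends from $y$.

Assume that $\xi_n=\Lambda_n-m(n)$ is tight and that \eqref{eq:test} fails. By
Lemma \ref{lem:boot} (ii), there exists $y_k\to+\infty$ with $S(y_k)=o(r(y_k))$.

We first transfer the tightness to Poisson samples. As $N(\lambda)$ depends on
$Z_0$, we average over $\lambda$. Given $\ct$ and $(X_i,i\ge1)$, the set
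$\{\lambda;\,N(\lambda)=n\}$ has mean length $1/Z_0$. So for $K>1$ and $x,y>0$:
\begin{multline*}
\frac1y\int_y^{2y}\P(|\xi_{N(\lambda)}|>x)\,d\lambda\\
\le\P(Z_0\notin[1/K,K])+\P(\Gamma_{\lfloor3Ky\rfloor}\le2Ky)
+3K^2\sup_n\P(|\xi_n|>x).
\end{multline*}
Take $y=y_k$ and $x=\sqrt{r(y_k)}$. Letting $k$ and then $K$ go to infinity, we
see that the left-hand side tends to $0$. So we can find $\mu_k\in[y_k,2y_k]$ such
that, with $r_k=r(\mu_k)$ and $N_k=N(\mu_k)$:
\begin{equation}\label{eq:n1}
\Lambda(\mu_k)-m(N_k)=o_\P(r_k).
\end{equation}
By concavity, $S(\mu_k)\le2S(y_k)=o(r_k)$. Lemma \ref{lem:UQ} and \eqref{eq:FS}
then give:
\begin{equation}\label{eq:n2}
\|U(\mu_k)+Q(\mu_k)\|=o(r_k)\quad\text{and}\quad F(\mu_k)/\sqrt{\mu_k}=o(r_k).
\end{equation}
Notice that Lemma \ref{lem:X} (i) applies to $g_k=f_{\mu_k}/r_k$.

We next check that:
\begin{equation}\label{eq:n3}
m(N_k)-Z_0F(\mu_k)=o_\P(r_k).
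\end{equation}
Given $Z_0$, the variable $N_k$ is Poisson with mean $\mu_kZ_0$. By
\eqref{eq:conc}:
\begin{equation}\label{eq:n4}
\E\big[|m(N_k)-m(\mu_kZ_0)|\,\big|Z_0\big]\le m(\mu_kZ_0)/\sqrt{\mu_kZ_0}.
\end{equation}
For the first choice of $m$, this and \eqref{eq:n2} give \eqref{eq:n3}. For the
second one, set $\bar m_k=\E[m(N_k)|Z_0]=\E[\Lambda(\mu_k)|Z_0]$. By
\eqref{eq:dec}, \eqref{eq:n2} and Lemmas \ref{lem:drift} and \ref{lem:X} (i):
\[
\|\bar m_k-Z_0F(\mu_k)\|\le o(r_k)+C\int_0^1s\,u(\mu_k,s)\,ds
\le o(r_k)+Cr_k\int_0^1g_k=o(r_k).
\]
On $\{\mu_kZ_0\ge4\}$, \eqref{eq:n4} implies $m(\mu_kZ_0)\le2\bar m_k$. So the
right-hand side of \eqref{eq:n4} is $o_\P(r_k)$, thanks to \eqref{eq:n2}. Hence
$m(N_k)-\bar m_k=o_\P(r_k)$, and \eqref{eq:n3} follows.

Putting \eqref{eq:n1}, \eqref{eq:n2} and \eqref{eq:n3} in \eqref{eq:dec}, we get
$D(\mu_k)=o_\P(r_k)$. By \eqref{eq:ipp}, $\cx(g_k)$ converges to $0$ in
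probability. This contradicts Lemma \ref{lem:X} (i).

\subsubsection{Convergence in $L^2$}
We can assume that $p\in(5/3,2)$. Then $F(v)=O(v^{2-p})$ and the integrand in
\eqref{eq:test} is $O(v^{4-3p})$, so the test holds. We also have
$c(s)=O(s^{-1/(p-1)})$ at $0$, with $1/(p-1)<3/2$. Stationarity and
\eqref{eq:sde} give
$\E[(Z_0-Z_{-s})^2]=2\mathrm{Var}(Z_0)(1-\e^{-\alpha s})$. With $\bar M_s$ as in
the proof of Lemma \ref{lem:UQ}, we have:
\[
\sup_\lambda|\Lambda(\lambda)-Z_0F(\lambda)|
\le\int_0^\infty\Big(\sup_\lambda|\bar M_s(\lambda)|+|Z_0-Z_{-s}|\,c(s)\Big)\,ds .
\]
By the inequalities of Doob and Minkowski, the $L^2$ norm of the right-hand side
is at most $CS(\infty)+C\int_0^\infty\sqrt{s\wedge1}\,c(s)\,ds<+\infty$. With
\eqref{eq:B}, we get $\sup_n|R_n|\in L^2$. So $R_n$ and $R_n-\E[R_n|Z_0]$ converge
in $L^2$. This ends the proof of Theorem \ref{th:main}. \qed

\section{Fluctuations of the total length}\label{sec:fluct}

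\subsection{Proof of Theorem \ref{th:fluct} for $b\in(1,2)$}

The assumption on $\psi$ gives, as $\lambda\to\infty$ and $s\to0$:
\begin{equation}\label{eq:asymp}
F(\lambda)\sim\frac{\lambda^{2-b}}{\gamma(2-b)},\qquad
\varepsilon_\lambda\sim\frac{\lambda^{1-b}}{\gamma(b-1)},\qquad
c(s)\sim\big(\gamma(b-1)s\big)^{-1/(b-1)}.
\end{equation}
Notice that $b\kappa=1+b-b^2$ and $\kappa>3/2-b>1-b$. Set $a_n=n^\kappa$ if
$b\ne b_*$ and $a_n=\log(n)^{1/b}$ if $b=b_*$. For $x>0$, define:
\[
\Xi_n(x)=\begin{cases}
D(nx)/a_n&\text{if }b\le b_*,\\
(D(\infty)-D(nx))/a_n&\text{if }b>b_*.
\end{cases}
\]
Let $k_b$ be equal to $1/(b\kappa)$, $1$ and $J$ in the cases (i), (ii) and (iii)
respectively, and set $\omega=k_b^{1/b}/(\gamma(2-b))$.

\subsubsection{Reduction to $\Xi_n$}
We have $\lambda_n/n\to1/Z_0$ a.s., and $B_n=O_\P(n^{3/2-b})$ by \eqref{eq:conc}.
If $b\le b_*$, then $S(Kn)=o(a_n)$ for every $K$. So \eqref{eq:decn} and Lemma
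\ref{lem:UQ} give:
\begin{equation}\label{eq:red1}
R_n/a_n=-\Xi_n(\lambda_n/n)+o_\P(1).
\end{equation}
Let $b>b_*$, and write $\varepsilon=\varepsilon_\lambda$. Since
$c(s)-u(\lambda,s)\le\min(c(s),\varepsilon\psi(c(s)))$ and $b\in(3/2,2)$, we have
for large $\lambda$:
\begin{align*}
\int_0^1\sqrt{c(s)-u(\lambda,s)}\,ds
&\le C\int_0^\varepsilon s^{-\frac1{2(b-1)}}ds
+C\sqrt\varepsilon\int_\varepsilon^1s^{-\frac b{2(b-1)}}ds\\
&=O(\lambda^{3/2-b}).
\end{align*}
By Lemma \ref{lem:UQ}, we get $Q(\infty)-Q(\lambda_n)=O_\P(n^{3/2-b})$ and
$U(\infty)-U(\lambda_n)=O_\P(n^{1-b})$. Using \eqref{eq:decn} and \eqref{eq:L}, we
obtain:
\begin{equation}\label{eq:red2}
(R_n-\cl)/a_n=\Xi_n(\lambda_n/n)+o_\P(1).
\end{equation}

\subsubsection{Limit of $\Xi_n(x)$ for fixed $x$}
If $b\le b_*$, then by \eqref{eq:asymp}:
\[
\gamma\int_0^1f_\lambda^b=\gamma\int_{u(\lambda,1)}^\lambda\frac{F(v)^b}{\psi(v)}\,dv
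\sim\big(\gamma(2-b)\big)^{-b}\int_1^\lambda v^{b\kappa-1}\,dv .
\]
This is equivalent to $\omega^b\lambda^{b\kappa}$ if $b<b_*$ and to
$\omega^b\log(\lambda)$ if $b=b_*$. If $b>b_*$, we have for $y>0$, with
$\varepsilon=\varepsilon_\lambda$:
\[
\frac{(f-f_\lambda)(\varepsilon y)}{F(\lambda)}
=\frac{\varepsilon}{F(\lambda)}\int_y^{y+1}c(\varepsilon z)\,dz
\to y^{-\rho}-(1+y)^{-\rho}.
\]
For $\varepsilon\le1$ and $\varepsilon y\le1$, the left-hand side is bounded by a
constant times its limit. The $b$-th power of this limit is integrable, because
$b\rho<1<b(\rho+1)$. So:
\[
\gamma\int_0^1(f-f_\lambda)^b\sim\gamma\,\varepsilon\,F(\lambda)^b\,(b-1)J
\sim\omega^b\lambda^{b\kappa}.
\]
By \eqref{eq:ipp}, we have $\Xi_n(x)=\cx(g_n)+o_\P(1)$, with $g_n=f_{nx}/a_n$ if
$b\le b_*$ and $g_n=(f-f_{nx})/a_n$ if $b>b_*$. Indeed, on $[\delta,1]$ these
functions are bounded by $f(\delta)/a_n$ and $c(\delta)\varepsilon_{nx}/a_n$
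respectively, which tend to $0$. Lemma \ref{lem:X} (ii) gives, for $\chi$ bounded
and continuous and $B$ a Borel set:
\begin{equation}\label{eq:fixed}
\E[\chi(\Xi_n(x));Z_0\in B]\to\E[\chi(\omega x^\kappa Z_0^{1/b}\varsigma);Z_0\in B].
\end{equation}

\subsubsection{Substitution of $\lambda_n/n$ for $x$}
We first show that, for $K>0$ and $s\in(0,1]$:
\begin{equation}\label{eq:inc}
\E[|Z_0-Z_{-s}|;A_K]\le C_K\,s^{1/b}.
\end{equation}
On $A_K$, the process $Z$ and the jumps of $I$ are bounded by $K$. So the drift
and the immigration in \eqref{eq:sde} contribute at most $C_Ks$. The process $W$
stopped at $\sigma_K$ is a martingale, since $\int(r\wedge r^2)\,\pi(dr)<+\infty$.
Hence $\xi=W_{\sigma_K}-W_{(-s)\wedge\sigma_K}$ is centered. The supermartingale
$\ce(q\ind_{(0,s)})$ gives $\E[\e^{-q\xi}]\le\e^{Ks\psi_0(q)}$, and thus
$\E[|\xi|]=2\E[\xi_-]\le2q^{-1}\e^{Ks\psi_0(q)}$. The choice $q=s^{-1/b}$ proves
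\eqref{eq:inc}.

Let $\delta>0$. As $u(\cdot,s)$ is concave, the Lipschitz constant of $\Xi_n$ on
$[\delta,+\infty)$ is at most:
\[
\frac n{a_n}\int_0^1|Z_0-Z_{-s}|\,\partial_\lambda u(n\delta,s)\,ds .
\]
For $\lambda$ large and $s\le1$, we have by \eqref{eq:asymp}:
\[
\partial_\lambda u(\lambda,s)
=\frac{\psi(c(s+\varepsilon_\lambda))}{\psi(c(\varepsilon_\lambda))}
\le C(1+s/\varepsilon_\lambda)^{-b/(b-1)}.
\]
Since $b/(b-1)>1+1/b$, we deduce from \eqref{eq:inc} that this Lipschitz constant
is $O_\P(n\varepsilon_n^{1+1/b}/a_n)=O_\P(n^\kappa/a_n)=O_\P(1)$.

Now set $x_j=\lceil j/Z_0\rceil/j$, a function of $Z_0$ with countably many
values. The Lipschitz bound gives, for every $\delta'>0$:
\[
\lim_{j\to\infty}\limsup_{n\to\infty}
\P\big(|\Xi_n(\lambda_n/n)-\Xi_n(x_j)|>\delta'\big)=0 .
\]
By \eqref{eq:fixed}, $(\Xi_n(x_j),Z_0)$ converges in distribution to
$(\omega x_j^\kappa Z_0^{1/b}\varsigma,Z_0)$. Let $j$ go to infinity and use that
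$1/b-\kappa=b-1$. We get that $(\Xi_n(\lambda_n/n),Z_0)$ converges in distribution
to $(k_b^{1/b}\cv,Z_0)$. With \eqref{eq:red1} and \eqref{eq:red2}, this proves
(i), (ii) and (iii). \qed

\subsection{Proof of \eqref{eq:clt}}

Here $F(\lambda)=\beta^{-1}\log(1+\lambda/2\theta)$ and
$c^{-1}(y)=(2\beta\theta)^{-1}\log(1+2\theta/y)$. We use the following
representation, taken from \cite[Section 5.1]{ad}. Given $Z_0$, let
$\sum_i\delta_{(z_i,\zeta_i)}$ be a Poisson point measure on
$[0,Z_0]\times(0,+\infty)$ with intensity $dz\,|c'(\zeta)|\,d\zeta$. Cut $[0,Z_0]$
at $n+1$ independent uniform points, which stand for the sample and the spine,
into intervals $\ci_0,\ldots,\ci_{n+1}$. Set
$\zeta^*_k=\max\{\zeta_i;\,z_i\in\ci_k\}$. Then, jointly in distribution with
$Z_0$:
\[
\Lambda_n=\sum_{k=1}^n\zeta_k^*\quad\text{and}\quad
L_\varepsilon=\sum_i(\zeta_i-\varepsilon)_+,\quad\varepsilon>0 .
\]

The length of $\ci_k$ can be written $\Delta_k=Z_0e_k/\Sigma_n$, where the $e_k$
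are independent standard exponential variables, independent of $Z_0$, and
$\Sigma_n=e_0+\cdots+e_{n+1}$. The depths attached to $\ci_k$ are
$(c^{-1}(\Gamma^k_j/\Delta_k),j\ge1)$, where the $(\Gamma^k_j,j\ge1)$ are
independent rate one Poisson processes, independent of $Z_0$ and of the $e_k$. By
\eqref{eq:same}, we have $\cl=\sum_{k=0}^{n+1}\cl_k$ with:
\[
\cl_k=\lim_{y\to\infty}\Big(\sum_{\Gamma^k_j\le\Delta_ky}c^{-1}(\Gamma^k_j/\Delta_k)
-\Delta_k\int_0^yc^{-1}(x)\,dx\Big).
\]
Here we took $y=c(\varepsilon)$, and used that
$f(\varepsilon)=\int_0^yc^{-1}-\varepsilon y$, that $\varepsilon y\to1/\beta$, and
the law of large numbers for $(\Gamma_j^k,j\geq 1)$.

We have $\beta\int_0^yc^{-1}=\log(y/2\theta)+1+o(1)$ at infinity, and
$0\le(\beta y)^{-1}-c^{-1}(y)\le Cy^{-7/4}$ for all $y>0$. The term $j=1$ of the
sum is $\zeta_k^*$. Therefore:
\[
\cl_k-\zeta^*_k=\frac{\Delta_k}{\beta}\big(\xi_k+\log(2\theta\Delta_k)-1\big)-\vartheta_k,
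\]
where:
\[
\xi_k=\lim_{x\to\infty}\Big(\sum_{j\ge2,\ \Gamma^k_j\le x}\frac1{\Gamma^k_j}-\log(x)\Big)
\quad\text{and}\quad
0\le\vartheta_k\le C\Delta_k^{7/4}\sum_{j\ge2}(\Gamma^k_j)^{-7/4}.
\]
The points $(\Gamma^k_j,j\ge2)$ have mean measure $(1-\e^{-x})\,dx$. So the last
series has a finite mean, and $\sum_k\vartheta_k=O_\P(n^{-3/4})$. We also have
$\zeta^*_0+\zeta^*_{n+1}=O_\P(1/n)$ and:
\[
Z_0F(n/Z_0)=\frac{Z_0}\beta\log\Big(\frac{\Sigma_n}{2\theta Z_0}\Big)+O_\P(n^{-1/2}).
\]
Summing over $k$, we obtain, with $V_k=e_k(\xi_k+\log(e_k)-1)$:
\begin{equation}\label{eq:iid}
\cl-R_n=\frac{Z_0}{\beta\Sigma_n}\sum_{k=0}^{n+1}V_k+O_\P(n^{-1/2}).
\end{equation}

The variables $V_k$ are i.i.d.\ and independent of $Z_0$. The compensated sum of
$1/\Gamma^k_j$ over the points in $(1,x]$ converges in $L^2$ as $x\to\infty$. So
$\E[\xi_k]=\lim_{x\to\infty}(\int_0^x(1-\e^{-t})\,dt/t-\log(x))$ is the Euler
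constant, which is also $1-\E[e_k\log(e_k)]$. Thus $\E[V_k]=0$. The sum of
$1/\Gamma_j^k$ over the points in $(0,1]$ with $j\ge3$ is at most
$\mathrm{Card}\{j;\,\Gamma^k_j\le1\}/\Gamma^k_3$, which is in $L^2$ by H\"older's
inequality. It follows that $V_k-e_k/\Gamma^k_2$ is in $L^2$.

Finally, $\P(e_k/\Gamma^k_2>x)=(1+x)^{-2}$, so the second moment of
$e_k/\Gamma_2^k$ truncated at $x$ is equivalent to $2\log(x)$. This variable is
therefore in the domain of attraction of the standard Gaussian law, with norming
$\sqrt{n\log(n)}$, see \cite[Section XVII.5]{f}. The centered sum of the square
integrable remainders is $O_\P(\sqrt n)$. Hence
$\sum_{k=0}^{n+1}V_k/\sqrt{n\log(n)}$ converges in distribution to $G$. As
$\Sigma_n/n\to1$ and $G$ is symmetric, \eqref{eq:iid} gives \eqref{eq:clt}. \qed

\end{document}
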